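\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,body={160mm,235mm},centering]{geometry}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\bL{\mathbb{L}}
\def\bB{\mathbb{B}}
\def\mW{\mathcal{W}}
\def\mV{\mathcal{V}}
\def\mC{\mathcal{C}}
\def\mF{\mathcal{F}}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}
\newtheorem{lem}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Stable SDEs with Besov drift: a short proof]{A short proof of well-posedness for multidimensional stable-driven SDEs with Besov drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Chaudru de Raynal and Menozzi on the martingale problem for SDEs with non-degenerate symmetric $\alpha$-stable noise, $\alpha\in(1,2]$, and drift in $\bL^r(\bB^{-1+\gamma}_{p,q})$. It covers their whole range of parameters and includes the strong Markov property. The analytic part is one Neumann series. The probabilistic part is the ordinary chain rule and one second moment, with no stochastic calculus and no separate argument for jumps. The description of the drift as a limit of Riemann sums follows in a few lines.
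\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the problem and related literature}
Fix $T>0$ and consider on $[0,T]$ the \emph{formal} equation
\begin{equation}\label{SDE}
X_t=x+\int_0^tF(s,X_s)\,ds+\mW_t .
\end{equation}
Here $\mW$ is a symmetric $\alpha$-stable process in $\R^d$, $\alpha\in(1,2]$, and $F\in\bL^r([0,T],\bB^{-1+\gamma}_{p,q}(\R^d,\R^d))$ with $\gamma<1$. Since $F(s,\cdot)$ is only a distribution, \eqref{SDE} is understood as a martingale problem whose test functions solve the associated backward equation.

\medskip
\emph{The Brownian setting: $\alpha=2$.} After the scalar results of Bass and Chen \cite{BC01}, multidimensional drifts of regularity above $-1/2$ were treated through the Zvonkin transform by Flandoli, Issoglio and Russo \cite{FIR17} and by Zhang and Zhao \cite{ZZ17}. The martingale problem used here goes back to Delarue and Diel \cite{DD16} and Cannizzaro and Chouk \cite{CC18}, who went below $-1/2$ for drifts carrying additional structure.

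\medskip
\emph{The pure jump case: $\alpha<2$.} Athreya, Butkovsky and Mytnik \cite{ABM20} solved the scalar time-homogeneous equation for regularity above $(1-\alpha)/2$, and Ling and Zhao \cite{LZ22} obtained a multidimensional result. The theorem we reprove is due to Chaudru de Raynal and Menozzi \cite{CM22}, and allows finite $p,r$ and singular spectral measures. Their proof combines thermic Besov estimates, classical solutions of mollified PDEs, It\^o's formula along a Zvonkin transform, and different tightness criteria for $\alpha=2$ and $\alpha<2$.

The shortest earlier treatment we know is that of Kremp and Perkowski \cite{KP22}, for drifts continuous in time and $p=q=\infty$. They solve the PDE by a fixed point based on paraproduct and Schauder estimates. They then construct the process with It\^o's formula, the Burkholder--Davis--Gundy inequality and moment bounds for Poisson integrals. Hao and Wu \cite{HW23} treat multiplicative noise, also for $p=q=\infty$. The case $p<\infty$ does not reduce to $p=\infty$ by Besov embedding, which would double the term $d/p$ in condition \eqref{GR} below.

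\subsection{Aim of the paper}
We prove the main theorem of \cite{CM22} in full, together with the PDE result on which its statement rests. Three observations shorten the argument.

\begin{enumerate}
\item A single linear operator $R$, given by a Neumann series, solves the backward equation and provides every estimate needed on the process. Its construction uses one Littlewood--Paley block at a time, and no paraproduct.
\item For a regularized drift, $X-\mW$ is absolutely continuous. The ordinary chain rule then links $X$ directly to \emph{mild} solutions. Neither It\^o's formula nor classical solutions are needed, and the generator of $\mW$ never enters the proofs.
\item The operator $R$ maps its domain into bounded H\"older functions, so it can be applied twice. This computes the second moment of the drift integral exactly. That moment is small enough for Kolmogorov's criterion, even when $\mW$ has infinite variance.
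\end{enumerate}

Several ingredients are borrowed. The scheme of regularizing and passing to the limit is that of \cite{DD16,CM22}, and the fixed point for the PDE is as in \cite{FIR17,KP22}. Proving tightness of the drift part alone follows \cite{KP22}; for related moment bounds see \cite{ZZ17,HW23}. Testing $F$ against a H\"older function times the heat kernel is the idea of \cite{CM22}. Viewing $X-\mW$ as the solution of an ODE is standard in regularization by noise \cite{CG16}. The identity behind (3) is due to Kac and Khasminskii \cite{Kac49,Kha59}; see \cite{Ye26} for a recent use with L\'evy noise and function-valued drifts. There it is applied to $|F|$, whereas here the signs must be kept. The uniqueness argument adapts that of Stroock and Varadhan \cite{SV79}. Our contribution is the way these are combined in (1)--(3).

Apart from elementary facts on stable laws and Besov spaces recalled below, we use only Kolmogorov's tightness criterion, the theorems of Prokhorov and Skorokhod, and optional sampling; see \cite{Kal02}. We also recover the dynamics of \cite{CM22}. We do not revisit the further results of that paper on stochastic Young calculus, weak solutions and scalar pathwise uniqueness.

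\subsection{Overview of the paper}\

\medskip
\noindent\textbf{Framework.} If $\alpha=2$, $\mW$ is a standard Brownian motion. If $\alpha<2$,
\[
\E e^{i\lambda\cdot\mW_t}=\exp\Big(-t\int(1-\cos\lambda\cdot z)\,\nu(dz)\Big),\qquad \nu(dz)=\rho^{-1-\alpha}d\rho\,\mu(d\xi),\quad z=\rho\xi,
\]
where $\mu$ is a symmetric measure on $\mathbb S^{d-1}$ such that, for some $\kappa\ge1$,
\begin{equation}\tag{UE}\label{UE}
\kappa^{-1}|\lambda|^\alpha\le\int|\lambda\cdot\xi|^\alpha\mu(d\xi)\le\kappa|\lambda|^\alpha,\qquad\lambda\in\R^d .
\end{equation}
In both cases $\mW_\tau$ has the law of $\tau^{1/\alpha}\mW_1$, is centered, and has moments of all orders in $(0,\alpha)$. We write $p_\alpha(\tau,\cdot)$ for its density and $P_\tau\psi(x)=\E\psi(x+\mW_\tau)$.

Throughout, $p,q,r\in[1,\infty]$ and we assume the \emph{good relation} of \cite{CM22},
\begin{equation}\tag{GR}\label{GR}
\frac{3-\alpha+d/p+\alpha/r}{2}<\gamma<1 .
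\end{equation}
(The restriction on $\alpha$ in \cite{CM22} says that this interval is not empty.) Set
\[
\beta:=1-\gamma,\qquad\theta:=\alpha-\beta-\frac dp-\frac\alpha r .
\]
Then \eqref{GR} is equivalent to $0<\beta<\theta-1$. In particular $1<\theta<\alpha\le2$ and $r>1$.

Let $\chi$ be a smooth even function equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Let $\Delta_0$ and $\Delta_j$, $j\ge1$, be the Fourier multipliers with symbols $\chi(\xi)$ and $\chi(2^{-j}\xi)-\chi(2^{1-j}\xi)$. The norm of $H$ in $\bB^{c}_{p,q}$ is the $\ell^q$ norm of $(2^{jc}\|\Delta_jH\|_{p})_{j\ge0}$. This is equivalent to the thermic norm used in \cite{CM22}, and for $c\in(0,1)$ the space $\bB^c_{\infty,\infty}$ is the space $\mC^c$ of bounded $c$-H\"older functions \cite{Tri83}. For $H\in\bB^{-\beta}_{p,\infty}$ and $v\in\mC^\eta$ with $\eta>\beta$, the duality pairing of $H$ with $v\,p_\alpha(\tau,\cdot-x)$ is
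\begin{equation}\label{pairing}
P_\tau[Hv](x):=\sum_{j\ge0}\int\Delta_jH(y)\,v(y)\,p_\alpha(\tau,y-x)\,dy .
\end{equation}
Convergence is shown in Lemma \ref{product}. Time variables are often written as subscripts.

\medskip
\noindent\textbf{Martingale solutions and well-posedness.} The following notions of solution are those of \cite{CM22}, with an arbitrary starting time.

\begin{df}\label{defPDE}
A \emph{mild solution} with data $(f,g)$ is a continuous function $u$ on $[0,T]\times\R^d$, of class $C^1$ in space, such that $Du\in C([0,T],\mC^{\theta-1-\varepsilon})$ for all small $\varepsilon>0$ and
\begin{equation}\label{mild}
u_t=P_{T-t}g+\int_t^TP_{\sigma-t}[F_\sigma\cdot Du_\sigma-f_\sigma]\,d\sigma,\qquad t\in[0,T].
\end{equation}
\end{df}

\begin{THM}\label{thmPDE}
Let $f\in C([0,T],\bB^{\theta-\alpha}_{\infty,\infty})$ and $g\in C^1(\R^d)$ with $Dg\in\mC^{\theta-1}$. There is a unique mild solution with data $(f,g)$. It satisfies $\sup_t\|Du_t\|_{\mC^{\theta-1}}<\infty$ and
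\begin{equation}\label{time}
\|u_t-u_s\|_\infty\le C|t-s|^{\theta/\alpha},\qquad\|Du_t-Du_s\|_\infty\le C|t-s|^{(\theta-1)/\alpha}.
\end{equation}
\end{THM}

Let $\Omega_2=C([0,T],\R^d)$ and, for $\alpha<2$, let $\Omega_\alpha$ be the Skorokhod space $D([0,T],\R^d)$. Denote by $X$ the canonical process and by $(\mF_t)$ its filtration.

\begin{df}\label{defMP}
A probability $\P$ on $\Omega_\alpha$ \emph{solves the martingale problem from} $(s,x)$ if $\P(X_t=x\text{ for }t\le s)=1$ and the following holds. For every $f\in C([0,T],\mathcal S(\R^d))$ and every $g\in C^1(\R^d)$ with $Dg\in\mC^{\theta-1}$, the mild solution $u$ with data $(f,g)$ makes
\[
u(t,X_t)-u(s,x)-\int_s^tf(\sigma,X_\sigma)\,d\sigma,\qquad t\in[s,T],
\]
a martingale, square integrable if $\alpha=2$.
\end{df}

\begin{THM}[Main theorem]\label{thmMP}
Under \eqref{GR}, the martingale problem from any $(s,x)\in[0,T]\times\R^d$ has a unique solution $\P_{s,x}$. The canonical process is strong Markov: $(s,x)\mapsto\P_{s,x}$ is Borel and, for every stopping time $S$ with values in $[s,T]$, the conditional law of $(X_{S\vee t})_{t\in[0,T]}$ given $\mF_S$ under $\P_{s,x}$ is $\P_{S,X_S}$.
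\end{THM}

\medskip
\noindent\textbf{The dynamics.} Put $\mathscr F(s,y,t-s):=\int_s^tP_{\sigma-s}F_\sigma(y)\,d\sigma$. The reinforced condition of \cite{CM22}, namely $\gamma>(3-\alpha+2d/p+2\alpha/r)/2$, is equivalent to $2\theta-1>\alpha$.

\begin{THM}\label{thmDYN}
Assume in addition that $2\theta-1>\alpha$. There is a pair $(X,\mW)$ such that $X$ has law $\P_{0,x}$, $\mW$ has the law of the noise and, for every $t\le T$ and every partition $(t_i)$ of $[0,t]$ with mesh $\delta$,
\[
\Big\|X_t-x-\mW_t-\sum_i\mathscr F(t_i,X_{t_i},t_{i+1}-t_i)\Big\|_{\bL^2}\le C\delta^{(2\theta-1-\alpha)/\alpha}.
\]
\end{THM}

Thus $X_t=x+\int_0^t\mathscr F(s,X_s,ds)+\mW_t$, and the Riemann sums converge in $\bL^2$. Theorems \ref{thmPDE}, \ref{thmMP} and \ref{thmDYN} correspond to Theorems 2, 3 and 4 in the arXiv version of \cite{CM22}.

\medskip
\noindent\textbf{Organization of this paper.} Section \ref{secMP} deduces Theorem \ref{thmMP} from Theorem \ref{thmPDE} and Proposition \ref{resolvent}. These two analytic statements are proved in Section \ref{secPDE}, which does not rely on Section \ref{secMP}. Section \ref{secDYN} proves Theorem \ref{thmDYN}.

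\medskip
\noindent\textbf{Notations.} Fix once and for all
\[
\eta\in(\beta,\theta-1).
\]
Let $[v]_\eta$ be the H\"older seminorm and, for $\ell>0$, put $|v|_\ell:=\|v\|_\infty+\ell^{\eta/\alpha}[v]_\eta$. For an interval $I=[s,t]\subset[0,T]$ of length $|I|>0$, let $\mV_I$ be the Banach space of Borel functions on $I\times\R^d$, scalar or vector valued according to context, with
\[
\|v\|_I:=\sup_{\rho\in I}|v_\rho|_{|I|}<\infty .
\]
The Green operator on $I$ is $G_Ih(\rho):=\int_\rho^tP_{\sigma-\rho}h_\sigma\,d\sigma$, $\rho\in I$.

Since $\ell^q\subset\ell^\infty$, the function $a(t):=\|F_t\|_{\bB^{-\beta}_{p,\infty}}$ is in $\bL^r(0,T)$, and we may take it finite everywhere. We regularize in space only:
\[
F^m:=\sum_{j<m}\Delta_jF\quad(m\in\N),\qquad F^\infty:=F .
\]
Primes on $p$ and $r$ denote conjugate exponents. Constants $C$ may depend on $T$, $\eta$, the noise, the parameters, $\|a\|_{\bL^r}$ and the data $(f,g)$, but never on $m$ or $I$.

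\section{Well-posedness of the martingale problem: proof of Theorem \ref{thmMP}}\label{secMP}

\subsection{The underlying PDE}
All the estimates we need concern one operator.

\begin{PROP}\label{resolvent}
Let $m\in\N\cup\{\infty\}$ and let $\varphi\in\mV_I$ be $\R^d$-valued. There is a unique function $w=:R^m_I\varphi$ on $I\times\R^d$, of class $C^1$ in space with $Dw\in\mV_I$, such that
\begin{equation}\label{eqR}
w=G_I[F^m\cdot(\varphi+Dw)] .
\end{equation}
Moreover:
\begin{itemize}
\item[(a)] $\|R^m_I\varphi\|_I\le C|I|^{\theta/\alpha}\|\varphi\|_I$;
\item[(b)] $\|R^m_I\varphi-R_I^\infty\varphi\|_I\to0$ as $m\to\infty$;
\item[(c)] $\|R^m_I\varphi-G_I[F^m\cdot\varphi]\|_I\le C|I|^{(2\theta-1)/\alpha}\|\varphi\|_I$.
\end{itemize}
\end{PROP}

Point (c) is used only for the dynamics. Given data $(f,g)$, let $u^0_t:=P_{T-t}g-G_{[0,T]}f(t)$. We check in Section \ref{proofPDE} that $Du^0\in\mV_{[0,T]}$. By \eqref{eqR},
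\begin{equation}\label{um}
u^m:=u^0+R^m_{[0,T]}Du^0
\end{equation}
solves \eqref{mild} with $F^m$ in place of $F$, and $u^\infty$ is the mild solution $u$. By (b), $\|u^m-u\|_\infty\to0$.

\subsection{A representation formula}
We construct a solution from $(0,x)$. For a starting time $s$, the same argument applies on $[s,T]$, the process being kept at $x$ until time $s$.

Let $m\in\N$. Since $F^m_t$ has compact spectrum, Young's convolution inequality gives $\|F_t^m\|_\infty+\|DF_t^m\|_\infty\le C_ma(t)$. Picard iteration, path by path, therefore gives a process adapted to the filtration of $\mW$ such that
\[
X^m_t=x+A^m_t+\mW_t,\qquad A^m_t=\int_0^tF^m(\sigma,X^m_\sigma)\,d\sigma .
\]
We write $\E_\rho$ for conditional expectation given $(\mW_\sigma)_{\sigma\le\rho}$.

\begin{lem}\label{rep}
Let $m\in\N$ and $I=[s,t]$. Let $g\in C^1(\R^d)$ have a bounded gradient, and let $f$ be Borel and continuous in space, with $\int_I\|f_\sigma\|_\infty d\sigma<\infty$. Suppose that $u$ is $C^1$ in space, that $Du$ is bounded, and that $u_\rho=P_{t-\rho}g+G_I[F^m\cdot Du-f](\rho)$ for $\rho\in I$. Then
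\[
u(\rho,X^m_\rho)=\E_\rho\Big[g(X^m_t)-\int_\rho^tf(\sigma,X^m_\sigma)\,d\sigma\Big],\qquad\rho\in I .
\]
\end{lem}

\begin{proof}
Write $X=X^m$ and $b=F^m$. Let $\psi\in C^1$ have a bounded gradient and let $\rho\le t'\le t$. The path $\sigma\mapsto X_\sigma+\mW_{t'}-\mW_\sigma=x+A^m_\sigma+\mW_{t'}$ is absolutely continuous, so
\[
\psi(X_{t'})=\psi(X_\rho+\mW_{t'}-\mW_\rho)+\int_\rho^{t'}b_\sigma(X_\sigma)\cdot D\psi(X_\sigma+\mW_{t'}-\mW_\sigma)\,d\sigma .
\]
Apply $\E_\rho$, conditioning first at time $\sigma$ inside the integral. By independence of increments,
\begin{equation}\label{chain}
\E_\rho\psi(X_{t'})=P_{t'-\rho}\psi(X_\rho)+\E_\rho\int_\rho^{t'}(b_\sigma\cdot DP_{t'-\sigma}\psi)(X_\sigma)\,d\sigma .
\end{equation}
Put $h:=b\cdot Du-f$ and let $\varepsilon>0$. By Lemma \ref{density}, $\|DP_\varepsilon h_{t'}\|_\infty\le C_\varepsilon\|h_{t'}\|_\infty$, which is integrable in $t'$. Use \eqref{chain} with $\psi=P_\varepsilon h_{t'}$ and integrate over $t'\in[\rho,t]$. Then add \eqref{chain} for $\psi=P_\varepsilon g$ and $t'=t$. Fubini's theorem and the equation for $u$ give
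\[
\E_\rho\Big[P_\varepsilon g(X_t)+\int_\rho^tP_\varepsilon h_\sigma(X_\sigma)\,d\sigma\Big]=P_\varepsilon u_\rho(X_\rho)+\E_\rho\int_\rho^t(b_\sigma\cdot P_\varepsilon Du_\sigma)(X_\sigma)\,d\sigma .
\]
Let $\varepsilon\to0$. The functions $g$ and $u_\rho$ are Lipschitz, so $P_\varepsilon g\to g$ and $P_\varepsilon u_\rho\to u_\rho$ uniformly. The two integrals converge by dominated convergence, and the terms $b\cdot Du$ cancel.
\end{proof}

Taking $g=0$ and $f=-F^m\cdot\varphi$ identifies the operator of Proposition \ref{resolvent}: for $\varphi\in\mV_I$,
\begin{equation}\label{probR}
\E_\rho\int_\rho^t(F^m\cdot\varphi)(\sigma,X^m_\sigma)\,d\sigma=R^m_I\varphi(\rho,X^m_\rho),\qquad\rho\in I=[s,t].
\end{equation}

\subsection{From the PDE to the process}\

\medskip
\noindent\emph{(i) Tightness.} Let $I=[s,t]$ and let $e$ be a unit vector, viewed as a constant element of $\mV_I$. Put $w:=R^m_Ie$. We expand the square and use \eqref{probR} twice, first with $\varphi=e$ and then with $\varphi=we$:
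\begin{align*}
\E\big[(e\cdot(A^m_t-A^m_s))^2\big]
&=2\,\E\int_s^t e\cdot F^m(\rho,X^m_\rho)\;\E_\rho\big[e\cdot(A^m_t-A^m_\rho)\big]\,d\rho\\
&=2\,\E\int_s^t(F^m\cdot we)(\rho,X^m_\rho)\,d\rho
=2\,\E\big[R^m_I(we)(s,X^m_s)\big].
\end{align*}
Two applications of Proposition \ref{resolvent}(a) give
\begin{equation}\label{moment}
\E|A^m_t-A^m_s|^2\le C|t-s|^{2\theta/\alpha}.
\end{equation}
Since $\theta>1$ and $\alpha\le2$, the exponent exceeds $1$. As $A_0^m=0$, Kolmogorov's criterion shows that $(A^m)_m$ is tight in $C([0,T],\R^d)$.

\medskip
\noindent\emph{(ii) Identification of the limit.} The pairs $(A^m,\mW)$ are tight in $C([0,T],\R^d)\times\Omega_\alpha$, since the second marginal is fixed. Along a subsequence, Skorokhod's theorem provides copies $(A^m,\mW^m)$ that converge almost surely to a pair $(A,\mW)$. On this new space put $X^m:=x+A^m+\mW^m$ and $X:=x+A+\mW$. The paths of $X$ lie in $\Omega_\alpha$.

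The process $\mW$ has the law of the noise, so it has no fixed time of discontinuity. Hence $(A^m_t,\mW^m_t)\to(A_t,\mW_t)$ almost surely for each $t$. The convergence also holds in $\bL^1$, because $A^m_t$ is bounded in $\bL^2$ and $\mW^m_t$ has a fixed integrable law.

Let $(f,g)$ be as in Definition \ref{defMP} and let $s<t$. Let $\Phi^m$ be a fixed bounded continuous function of finitely many values $(A^m_{s_i},\mW^m_{s_i})$ with $s_i\le s$. Lemma \ref{rep}, applied on $[0,T]$ to the function \eqref{um}, gives
\[
\E\Big[\Big(u^m(t,X^m_t)-u^m(s,X^m_s)-\int_s^tf(\sigma,X^m_\sigma)\,d\sigma\Big)\Phi^m\Big]=0 .
\]
Now $u^m\to u$ uniformly, $u$ is Lipschitz in space, and $f$ is bounded and continuous. So the identity passes to the limit. Therefore $u(t,X_t)-\int_0^tf(\sigma,X_\sigma)d\sigma$ is a martingale for the filtration $(\mathcal G_t)$ of $(A,\mW)$, hence also for the filtration of $X$, to which it is adapted.

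By Fatou's lemma, $A$ satisfies \eqref{moment}. If $\alpha=2$, then $X_t\in\bL^2$ and the martingale is square integrable. The law of $X$ thus solves the martingale problem.

\medskip
\noindent\emph{(iii) Uniqueness and strong Markov property.} Fix $t\in[0,T]$ and $\psi\in C_c^\infty(\R^d)$. If $t<T$, put $g=0$ and $f_n(\sigma,y)=-k_n(\sigma)\psi(y)$, where $k_n$ is a continuous probability density supported in $[t,t+(T-t)/n]$. If $t=T$, put $g=\psi$ and $f_n=0$. Let $u_n$ be the mild solution with data $(f_n,g)$.

Consider any solution from any $(s,x)$, and a stopping time $S$ with values in $[s,T]$. Optional sampling and the right continuity of $X$ give, almost surely on $\{S\le t\}$,
\begin{equation}\label{limit}
u_n(S,X_S)=\E\Big[g(X_T)-\int_S^Tf_n(\sigma,X_\sigma)\,d\sigma\,\Big|\,\mF_S\Big]\longrightarrow\E[\psi(X_t)\,|\,\mF_S].
\end{equation}
For $S=s\le t$ this reads $\E\psi(X_t)=\lim_nu_n(s,x)$. So the law $Q_{s,t}(x,\cdot)$ of $X_t$ is the same for all solutions from $(s,x)$, and is Borel in $(s,x)$. For $t<s$ it is $\delta_x$.

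By (ii), a solution exists from every starting point. Hence $u_n(s,x)\to Q_{s,t}\psi(x)$ at every point of $[0,t]\times\R^d$, and \eqref{limit} becomes
\[
\E[\psi(X_{S\vee t})\,|\,\mF_S]=Q_{S,t}\psi(X_S),
\]
which is trivially true on $\{S>t\}$ as well. As $\psi$ is arbitrary, $Q_{S,t}(X_S,\cdot)$ is the conditional law of $X_{S\vee t}$ given $\mF_S$.

Let $t_1<\dots<t_k$, and apply this with the stopping times $S\vee t_{k-1},\dots,S\vee t_1,S$ in turn. The conditional law of $(X_{S\vee t_1},\dots,X_{S\vee t_k})$ given $\mF_S$ is
\[
Q_{S,t_1}(X_S,dy_1)\,Q_{S\vee t_1,t_2}(y_1,dy_2)\cdots Q_{S\vee t_{k-1},t_k}(y_{k-1},dy_k).
\]
For $S=s$, this determines the finite-dimensional distributions as Borel functions of $(s,x)$, which proves uniqueness and measurability. For general $S$, it is the corresponding distribution of $\P_{S,X_S}$, which proves the strong Markov property. \qed

\section{PDE analysis}\label{secPDE}

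\subsection{Mathematical tools}
The first lemma is well known. Its proof is the usual separation of small and large jumps, as in \cite{Szt10,CM22}.

\begin{lem}\label{density}
For $k\in\N\cup\{0\}$, $p\in[1,\infty]$ and $\tau>0$, we have $\|D^kp_\alpha(\tau,\cdot)\|_{p'}\le C_k\tau^{-(k+d/p)/\alpha}$.
\end{lem}

\begin{proof}
By scaling we may take $\tau=1$. The Gaussian case is clear. For $\alpha<2$, put $\Psi(\lambda):=\int_{|z|\le1}(1-\cos\lambda\cdot z)\nu(dz)$. This function is smooth, with derivatives of polynomial growth, and \eqref{UE} gives $\Psi(\lambda)\ge c|\lambda|^\alpha-2\nu(|z|>1)$ for some $c>0$. So $e^{-\Psi}$ is a Schwartz function. The density $p_\alpha(1,\cdot)$ is the convolution of its inverse Fourier transform with a probability measure, the law of the large jumps. All its derivatives thus lie in $\bL^1\cap\bL^\infty$.
\end{proof}

The second lemma handles the product and the error of regularization together. In its statement, $\beta,\eta,p$ need not be the values fixed above.

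\begin{lem}\label{product}
Let $0<\beta<\eta\le1$ and $p\in[1,\infty]$. Let $H\in\bB^{-\beta}_{p,\infty}$ and $H^m:=\sum_{j<m}\Delta_jH$, so that $H^0=0$. Let $v$ be bounded and $\eta$-H\"older. For $\tau\in(0,T]$ the series \eqref{pairing} converges in $C^2_b$ and, for $k\in\{0,1,2\}$ and $m\ge0$,
\[
\big\|D^kP_\tau[(H-H^m)v]\big\|_\infty\le C\|H\|_{\bB^{-\beta}_{p,\infty}}|v|_\tau\;\omega_m(\tau)\,\tau^{-(k+\beta+d/p)/\alpha},
\]
where $\omega_m(\tau):=\min\{1,(2^m\tau^{1/\alpha})^{\beta-\eta}\}$.
\end{lem}

\begin{proof}
Up to sign, the $k$-th derivative of the $j$-th term of \eqref{pairing} is $\int\Delta_jH\,\phi$, where $\phi:=v\,D^kp_\alpha(\tau,\cdot-x)$. Put $N:=|v|_\tau\,\tau^{-(k+d/p)/\alpha}$. Lemma \ref{density}, at orders $k$ and $k+1$, gives $\|\phi\|_{p'}\le CN$ and
\[
\|\phi(\cdot+z)-\phi\|_{p'}\le C\tau^{-(k+d/p)/\alpha}\Big([v]_\eta|z|^\eta+\|v\|_\infty\min\{1,|z|\tau^{-1/\alpha}\}\Big)\le CN\big(|z|\tau^{-1/\alpha}\big)^\eta .
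\]
Take a Schwartz function $\Lambda$ whose Fourier transform equals $1$ on $\{1/2\le|\xi|\le2\}$ and vanishes at $0$. Put $\Lambda_j:=2^{jd}\Lambda(2^j\cdot)$. For $j\ge1$ we have $\Delta_jH=\Lambda_j*\Delta_jH$ and $\int\Lambda_j=0$, whence
\[
\int\Delta_jH\,\phi=\int\Lambda_j(z)\int\Delta_jH(y)\,\big(\phi(y+z)-\phi(y)\big)\,dy\,dz .
\]
Apply H\"older's inequality to each side of this identity. With $z_j:=2^j\tau^{1/\alpha}$, we obtain
\[
\Big|\int\Delta_jH\,\phi\Big|\le CN\|\Delta_jH\|_p\min\{1,z_j^{-\eta}\}\le CN\|H\|_{\bB^{-\beta}_{p,\infty}}\tau^{-\beta/\alpha}\min\{z_j^\beta,z_j^{\beta-\eta}\}.
\]
This also holds for $j=0$, since $z_0\le T^{1/\alpha}$. Finally, summing two geometric series gives $\sum_{j\ge m}\min\{z_j^\beta,z_j^{\beta-\eta}\}\le C\omega_m(\tau)$.
\end{proof}

\subsection{The Green operator: proof of Proposition \ref{resolvent}}
By the definition of $\theta$, $-(\beta+d/p)/\alpha=\theta/\alpha-1/r'$. Lemma \ref{product} and the triangle inequality thus give, for $m\in\N\cup\{\infty\}$ and $k\le2$,
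\begin{equation}\label{basic}
\|D^kP_\tau[F^m_\sigma\cdot v_\sigma]\|_\infty\le Ca(\sigma)\,|v_\sigma|_\tau\,\tau^{(\theta-k)/\alpha-1/r'}.
\end{equation}
Let $\ell:=|I|$ and $c_k:=(\theta-k-\eta)/\alpha$. By the choice of $\eta$, $c_0>c_1>0$. Using $[\psi]_\eta\le2\|\psi\|_\infty^{1-\eta}\|D\psi\|_\infty^\eta$, we get for $\tau\le\ell$ and $k\in\{0,1\}$
\begin{equation}\label{basic2}
\big|D^kP_\tau[F^m_\sigma\cdot v_\sigma]\big|_\ell\le Ca(\sigma)\,|v_\sigma|_\ell\;\ell^{\eta/\alpha}\,\tau^{c_k-1/r'}.
\end{equation}
The same bound holds for $F-F^m$, with the additional factor $\omega_m(\tau)$.

Define two operators on $\mV_I$ by $\Gamma_mv:=G_I[F^m\cdot v]$ and $K_mv:=D\Gamma_mv$. The $\bL^{r'}(0,\ell)$ norm of $\tau^{c_k-1/r'}$ is $C\ell^{c_k}$. So H\"older's inequality in time justifies differentiation under the integral, and gives the operator bounds
\begin{equation}\label{norms}
\|\Gamma_m\|\le C\ell^{\theta/\alpha},\qquad\|K_m\|\le C\ell^{(\theta-1)/\alpha}.
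\end{equation}
Since $\omega_m\le1$, $\omega_m\to0$ pointwise and $r'<\infty$, dominated convergence gives in the same way
\begin{equation}\label{conv}
\|\Gamma_m-\Gamma_\infty\|+\|K_m-K_\infty\|\longrightarrow0 .
\end{equation}

Now equip $\mV_I$ with the equivalent norm $\sup_{\rho\in I}e^{\lambda\rho}|v_\rho|_\ell$. By \eqref{basic2}, the corresponding norm of $K_m$ is at most
\[
CT^{\eta/\alpha}\|a\|_{\bL^r}\,\big\|e^{-\lambda\tau}\tau^{c_1-1/r'}\big\|_{\bL^{r'}(0,\infty)}\le C\lambda^{-c_1}.
\]
Fix $\lambda$, independently of $m$ and $I$, so that this is at most $1/2$. The Neumann series then converges, and $\|(1-K_m)^{-1}\|\le2e^{\lambda T}$ for the original norm.

Equation \eqref{eqR} says that $v:=\varphi+Dw$ satisfies $v=\varphi+K_mv$ and that $w=\Gamma_mv$. It therefore has exactly one solution, given by
\[
R^m_I=\Gamma_m(1-K_m)^{-1}=\Gamma_m+\Gamma_mK_m(1-K_m)^{-1}.
\]
Points (a) and (c) follow from \eqref{norms}. Point (b) follows from \eqref{conv} and the continuity of inversion. \qed

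\subsection{Proof of Theorem \ref{thmPDE}}\label{proofPDE}
Write $G=G_{[0,T]}$, and let $h$ be either $f$ or $F\cdot v$ with $v\in\mV_{[0,T]}$. In the second case we have \eqref{basic}. In the first, apply Lemma \ref{product} with $v=1$ and with $(\alpha-\theta,1,\infty)$ in place of $(\beta,\eta,p)$. This gives $\|D^kP_\tau f_\sigma\|_\infty\le C\tau^{(\theta-k)/\alpha-1}$, the same bound with $r=\infty$. Since $1<\theta<2$, H\"older's inequality yields in both cases, for all $\delta>0$,
\begin{align}
\int_t^T\mathbf 1_{\{\sigma-t\le\delta\}}\|D^kP_{\sigma-t}h_\sigma\|_\infty\,d\sigma&\le C\delta^{(\theta-k)/\alpha},\qquad k\in\{0,1\},\label{near}\\
\int_t^T\mathbf 1_{\{\sigma-t>\delta\}}\|D^2P_{\sigma-t}h_\sigma\|_\infty\,d\sigma&\le C\delta^{(\theta-2)/\alpha}.\notag
\end{align}
Thus $DGh$ is bounded, and
\[
|DGh(t,x)-DGh(t,y)|\le C\delta^{(\theta-1)/\alpha}+C|x-y|\delta^{(\theta-2)/\alpha}.
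\]
The choice $\delta=|x-y|^\alpha$ shows that $DGh(t,\cdot)$ is bounded in $\mC^{\theta-1}$, uniformly in $t$. So is $DP_{T-t}g=P_{T-t}Dg$.

Taking $h=f$, we find $Du^0\in\mV_{[0,T]}$. A function $u$ with $Du\in\mV_{[0,T]}$ satisfies \eqref{mild} if and only if $w=u-u^0$ satisfies \eqref{eqR} with $m=\infty$ and $\varphi=Du^0$. There is thus exactly one such function, namely $u^\infty$ of \eqref{um}. Every mild solution has $Du\in\mV_{[0,T]}$, so uniqueness follows. Taking $h=F\cdot Du$ gives $\sup_t\|Du_t\|_{\mC^{\theta-1}}<\infty$.

It remains to prove regularity in time. For $s<t$ and $\delta=t-s$, the semigroup property gives
\[
u_s-u_t=(P_\delta u_t-u_t)+\int_s^tP_{\sigma-s}[F_\sigma\cdot Du_\sigma-f_\sigma]\,d\sigma .
\]
The integral and its gradient are bounded by \eqref{near}. For the first term, $\E\mW_\delta=0$ and $\theta<\alpha$ give
\begin{align*}
|P_\delta u_t(x)-u_t(x)|&=\big|\E[u_t(x+\mW_\delta)-u_t(x)-Du_t(x)\cdot\mW_\delta]\big|\le C\E|\mW_\delta|^\theta\le C\delta^{\theta/\alpha},\\
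|P_\delta Du_t(x)-Du_t(x)|&\le C\E|\mW_\delta|^{\theta-1}\le C\delta^{(\theta-1)/\alpha}.
\end{align*}
This proves \eqref{time}. Interpolating between \eqref{time} and the $\mC^{\theta-1}$ bound shows that $Du\in C([0,T],\mC^{\theta-1-\varepsilon})$. Hence $u$ is a mild solution. \qed

\section{Dynamics of the formal SDE: proof of Theorem \ref{thmDYN}}\label{secDYN}

Take the processes $X=x+A+\mW$ and the filtration $(\mathcal G_t)$ from step (ii) of Section \ref{secMP}. Let $I=[s,t]$ and let $e$ be a unit vector. By \eqref{probR},
\[
\E\big[\big(e\cdot(A^m_t-A^m_s)-R^m_Ie(s,X^m_s)\big)\Phi^m\big]=0 .
\]
Passing to the limit as in that step gives $\E[e\cdot(A_t-A_s)\,|\,\mathcal G_s]=R^\infty_Ie(s,X_s)$. Since $G_I[F\cdot e](s,y)=e\cdot\mathscr F(s,y,t-s)$, Proposition \ref{resolvent}(c) shows that
\[
\big|\E[A_t-A_s\,|\,\mathcal G_s]-\mathscr F(s,X_s,t-s)\big|\le C|t-s|^{(2\theta-1)/\alpha}.
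\]
Given a partition, put $\delta_i:=t_{i+1}-t_i$. The variables $A_{t_{i+1}}-A_{t_i}-\E[A_{t_{i+1}}-A_{t_i}\,|\,\mathcal G_{t_i}]$ are orthogonal in $\bL^2$, and $A$ satisfies \eqref{moment}. Therefore
\[
\Big\|A_t-\sum_i\mathscr F(t_i,X_{t_i},\delta_i)\Big\|_{\bL^2}\le C\Big(\sum_i\delta_i^{2\theta/\alpha}\Big)^{1/2}+C\sum_i\delta_i^{(2\theta-1)/\alpha}\le C\delta^{\theta/\alpha-1/2}+C\delta^{(2\theta-1-\alpha)/\alpha}.
\]
The second exponent is the smaller one, because $2\theta<\alpha+2$. \qed

\end{document}
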